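\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pch}{Pch}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ps}{ps}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\co}{co}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\umu}{\underline{\mu}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\title[A short proof for Segre powers]{A short proof of the homology formulas for Segre powers of Boolean and subspace lattices}
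\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The representations of $\sym_n^{\times t}$ on the rank-selected homology of the $t$-fold Segre power of the Boolean lattice were determined by Li and Sundaram (2025). They also showed that principal specialisation turns these representations into the Betti numbers of the Segre power of the subspace lattice. We prove these results from first principles. One triangular change of basis splits the cochain complex into pieces that are either exact or concentrated in the top degree. Each theorem then follows in a few lines, with no use of Cohen-Macaulay posets, Whitney homology or induction products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L$ be either the lattice $B_n$ of subsets of $[n]=\{1,\ldots,n\}$, or the lattice $B_{n,q}$ of subspaces of $\bF_q^n$. Its \emph{$t$-fold Segre power} $L^{(t)}$ consists of the $t$-tuples of elements of $L$ of equal rank, ordered componentwise.

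The rank-selected M\"obius numbers of these posets were computed by Stanley \cite{St76}. Bj\"orner and Welker \cite{BW} introduced Segre products in general, and proved that a Segre product of Cohen-Macaulay posets is Cohen-Macaulay. Li \cite{Li} studied the action of $\sym_n\times\sym_n$ on the homology of $B_n^{(2)}$, and Li and Sundaram \cite{LS} treated all $t$ and all rank-selections.

In this paper we give a short proof of the four main theorems of \cite{LS}, in their full generality. The original argument has three layers. First, the homology is confined to one degree by \cite[Theorem~1]{BW}, which rests on the rank-selection and fibre theorems for Cohen-Macaulay posets \cite{Ba}. (One can instead use the EL-labelling of \cite{LS2}, together with the theory of lexicographic shellability and rank-selection.) Next, recurrences are obtained from Whitney homology \cite{Su}, by means of an induction product for $t$-fold products of symmetric groups. Finally, the recurrences are solved using a homomorphism $\Phi_t$ and a formula for inverse Kostka numbers \cite{ER}, and are compared with a second set of recurrences for $B_{n,q}^{(t)}$.

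Our proof regards every cochain of a given rank-set as a function on the maximal chains. The coboundary is then a signed sum of inclusions between subspaces of a single vector space. We write down one basis of this space that contains a basis of each of these subspaces, and the complex falls apart. This handles both lattices, all $t$ and all rank-sets at once, and leaves no recurrence to be solved. Beyond linear algebra and the definitions, we use only the Hopf trace formula, Young's rule, the principal specialisation of $h_n$, and the number of subspaces of $\bF_q^n$ of each dimension.

The ingredients have classical sources. Completing a chain by increasing labels is the basic device of R-labellings and lexicographic shellability \cite[Section~3.14]{ec1}, \cite{Bj}, and our labels are those of \cite[Example~10]{BW} and \cite{Li,LS2}. The basis is modelled on the descent bases of Garsia and Stanton \cite{Ga,GS}. The use of an adapted basis to split a complex is familiar from Koszul algebras \cite[Chapter~1]{PP}. Writing homology as an alternating sum of modules of chains is Stanley's method \cite{St82}. The closest earlier argument is \cite[Theorem~5.3]{LS}, which applies that method to $B_n^{(t)}$, taking the Cohen-Macaulay property as known. Our contribution is to justify the alternating sum directly, and to read all four theorems off from it.

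Section~\ref{sec:cochains} contains the basis and the computation of the homology. In Sections~\ref{sec:actions} and~\ref{sec:ps} we deduce the main results, with the numbering of \cite{LS} taken from its arXiv version:
\begin{enumerate}
\item Theorem~\ref{thm:irreps}, the decomposition of $\tilde H_{n-2}(B_n^{(t)})$ under $\sym_n^{\times t}$ \cite[Theorem~4.13]{LS};
\item Theorem~\ref{thm:diag}, the formulas for the diagonal action of $\sym_n$ \cite[Theorem~4.20]{LS};
\item Theorem~\ref{thm:rec}, the recurrence for the rank-selected homology \cite[Theorem~5.5]{LS};
\item Theorem~\ref{thm:ps}, the principal specialisation identity \cite[Theorem~6.2]{LS}.
\end{enumerate}
Section~\ref{sec:further}, which is not needed for these, records some by-products. Throughout, $n,t\ge1$, and (co)homology means reduced (co)homology over $\bQ$.

\section{Segre powers and rank-selected cochains}\label{sec:cochains}

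Let $G=\sym_n$ if $L=B_n$, and $G=GL_n(q)$ if $L=B_{n,q}$. Then $G^{\times t}$ acts on $P=L^{(t)}$ and preserves rank. We write $\boxtimes$ for the outer tensor product of modules or characters.

\begin{dfn}
For $U\subseteq[n-1]$, a \emph{$U$-chain} is a chain whose set of ranks is $U$. Let $M_U$ be the permutation module of $G$ on the $U$-chains of $L$. For $J\subseteq[n-1]$, the homology of the rank-selected subposet $P(J)$ is that of the simplicial complex whose faces are the $U$-chains of $P$ with $U\subseteq J$. The empty chain lies in degree $-1$.
\end{dfn}

A $U$-chain of $P$ is the same thing as a $t$-tuple of $U$-chains of $L$. Thus the $U$-chains of $P$ span the $G^{\times t}$-module $M_U^{\boxtimes t}$.

For $x\in B_n$ put $\pi(x)=x$. For $x\in B_{n,q}$ let $\pi(x)\subseteq[n]$ be the set of pivots of the nonzero vectors in $x$, where the \emph{pivot} of a vector is the position of its last nonzero coordinate. In both cases $\pi$ preserves order, and $|\pi(x)|=\rk(x)$; for subspaces this is Gaussian elimination. Label each cover $x\lessdot y$ of $L$ by the single element of $\pi(y)\setminus\pi(x)$. The labels along a maximal chain of any interval $[x,y]$ then list $\pi(y)\setminus\pi(x)$ in some order.

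\begin{lem}\label{lem:increasing}
Every interval $[x,y]$ of $L$ has exactly one maximal chain with increasing labels.
\end{lem}

\begin{proof}
This is clear for subsets. For subspaces $x<y$, let $m=\min(\pi(y)\setminus\pi(x))$. An increasing chain must begin with the label $m$, so by induction it suffices to show that exactly one cover $x\lessdot z\le y$ has this label. Such covers are the spaces $z=x+\langle v\rangle$, where $v\in y$ has pivot $m$, and such a vector $v$ exists. If $E$ is the span of the first $m$ coordinate vectors, then
\[\dim(y\cap E)-\dim(x\cap E)=|\pi(y)\cap[m]|-|\pi(x)\cap[m]|=1.\]
Hence any two choices of $v$ are proportional modulo $x$, and $z$ is unique.
\end{proof}

A maximal chain $c$ of $P$ is a $t$-tuple of maximal chains of $L$, whose labels form permutations $\sigma^1,\ldots,\sigma^t$ of $[n]$. Put
\[\Des(c)=\bigcup_{j=1}^t\{i:\sigma^j(i)>\sigma^j(i+1)\},\qquad \inv(c)=\sum_{j=1}^t\inv(\sigma^j),\]
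where $\inv(\sigma^j)$ is the number of inversions. Write $c|_U$ for the $U$-chain contained in $c$.

\begin{dfn}
Let $V_U$ be the space of rational-valued functions on the maximal chains $c$ of $P$ that depend only on $c|_U$. For a chain $F$, let $\one_F$ be the indicator function of the set of maximal chains containing $F$. For a maximal chain $c$, put
\[f_c=\one_F,\quad\text{where } F=c|_{\Des(c)}.\]
\end{dfn}

The functions $\one_F$, as $F$ ranges over the $U$-chains, are an obvious basis of $V_U$. Here is a better one.

\begin{lem}\label{lem:basis}
For every $U\subseteq[n-1]$, the functions $f_c$ with $\Des(c)\subseteq U$ form a basis of $V_U$.
\end{lem}

\begin{proof}
Fix a $U$-chain $F$, and consider the maximal chains $c\supseteq F$. Cut each word $\sigma^j$ into blocks after the positions in $U$. The set of letters in each block is determined by $F$, and therefore so is the number of inversions between different blocks. The condition $\Des(c)\subseteq U$ says that there is no inversion inside a block. By Lemma~\ref{lem:increasing}, exactly one $c\supseteq F$ satisfies it, and all the other maximal chains containing $F$ have strictly more inversions.

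Applying this to $F=c|_{\Des(c)}$, we see that $f_c(c)=1$, while $f_c(c')=0$ if $c'\ne c$ and $\inv(c')\le\inv(c)$. By triangularity the $f_c$ are linearly independent. Those with $\Des(c)\subseteq U$ lie in $V_U$, and there is one for each $U$-chain, so they form a basis.
\end{proof}

\begin{ex}
Let $P=B_3$, and name each maximal chain by its labels. Then $f_{123}$ is the constant function $1$, and
\[f_{213}=\one_{\{2\}},\quad f_{312}=\one_{\{3\}},\quad f_{132}=\one_{\{1,3\}},\quad f_{231}=\one_{\{2,3\}},\quad f_{321}=\one_{\{3\}\subset\{2,3\}}.\]
The space $V_{\{1\}}$ has basis $f_{123},f_{213},f_{312}$, and $V_{\{2\}}$ has basis $f_{123},f_{132},f_{231}$.
\end{ex}

\begin{thm}\label{thm:key}
For every $J\subseteq[n-1]$, the homology of $L^{(t)}(J)$ vanishes outside degree $|J|-1$, and as virtual $G^{\times t}$-modules
\begin{equation}\label{eqn:key}
\tilde H_{|J|-1}(L^{(t)}(J))=\sum_{U\subseteq J}(-1)^{|J|-|U|}\,M_U^{\boxtimes t}.
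\end{equation}
\end{thm}

\begin{proof}
Orient each chain by increasing rank, and identify the cochain dual to a $U$-chain $F$ with $\one_F\in V_U$. For $r\in J\setminus U$ we have $\one_F=\sum\one_{F'}$, summed over the $(U\cup\{r\})$-chains $F'\supset F$. So the cochain complex of $P(J)$ is the external direct sum $\bigoplus_{U\subseteq J}V_U$, with $V_U$ in degree $|U|-1$, and the component $V_U\to V_{U\cup\{r\}}$ of the coboundary $\delta$ is $(-1)^{|U\cap[r-1]|}$ times the inclusion.

Let $f_{c,U}$ be the copy of $f_c$ in the summand $V_U$. By Lemma~\ref{lem:basis}, the complex is the direct sum, over all $c$ with $\Des(c)\subseteq J$, of the subcomplexes
\[C_c=\operatorname{span}\{f_{c,U}:\Des(c)\subseteq U\subseteq J\}.\]
If $\Des(c)=J$, then $C_c$ lies in degree $|J|-1$. Otherwise fix $r\in J\setminus\Des(c)$. Then $C_c$ is exact, by the usual contraction of a cone: the map $s$ that sends $f_{c,U}$ to $(-1)^{|U\cap[r-1]|}f_{c,U\setminus\{r\}}$ if $r\in U$, and to $0$ if $r\notin U$, satisfies $s\delta+\delta s=\mathrm{id}$. Thus the cohomology, and by duality the homology, vanishes outside degree $|J|-1$.

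By the Hopf trace formula, the alternating sum of the homology modules equals that of the chain modules. The chain module in degree $k-1$ is the sum of the $M_U^{\boxtimes t}$ with $U\subseteq J$ and $|U|=k$. This gives~\eqref{eqn:key}.
\end{proof}

\section{The product and diagonal actions on the homology of $B_n^{(t)}$}\label{sec:actions}

Our notation for symmetric functions follows \cite{Mac}. Let $X^1,\ldots,X^t$ be disjoint sets of variables. The \emph{product Frobenius characteristic} $\Pch$ of \cite{Li,LS} is the injective linear map that takes the irreducible character $\chi^{\mu^1}\boxtimes\cdots\boxtimes\chi^{\mu^t}$ of $\sym_n^{\times t}$ to $\prod_j s_{\mu^j}(X^j)$. By multilinearity, $\Pch(M^{\boxtimes t})=\prod_j(\ch M)(X^j)$ for every $\sym_n$-module $M$.

\begin{dfn}[\cite{LS}]
Put
\[\beta_n^{(t)}(J)=\Pch\tilde H_{|J|-1}(B_n^{(t)}(J)),\qquad \beta_n^{(t)}=\beta_n^{(t)}([n-1]),\qquad\beta_0^{(t)}=1.\]
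Let $Z_k=\prod_{j=1}^t h_k(X^j)$, and $Z_a=Z_{a_1}\cdots Z_{a_\ell}$ for a composition $a=(a_1,\ldots,a_\ell)$. Let $\Phi_t$ be the algebra homomorphism on symmetric functions with $\Phi_t(h_k)=Z_k$. If $\lambda\vdash n$ has $\ell$ parts, of which $m_i$ are equal to $i$, put $c_\lambda=(-1)^{n-\ell}\,\ell!/\prod_i m_i!$.
\end{dfn}

The subsets $U=\{u_1<\cdots<u_k\}$ of $[n-1]$ correspond bijectively to the compositions $\co_n(U)=(u_1,u_2-u_1,\ldots,n-u_k)$ of $n$, with $\co_n(\emptyset)=(n)$. The group $\sym_n$ is transitive on the $U$-chains of $B_n$, with stabiliser a Young subgroup of type $\co_n(U)$. Young's rule \cite[Section~7.18]{ec2} says that the permutation character $\eta^a$ on the cosets of a Young subgroup of type $a$ has characteristic
\begin{equation}\label{eqn:young}
\ch\eta^a=h_a=\sum_{\mu\vdash n}K_{\mu,a}\,s_\mu,
\end{equation}
where the $K_{\mu,a}$ are the Kostka numbers. For $L=B_n$, Theorem~\ref{thm:key} therefore reads
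\begin{equation}\label{eqn:master}
\beta_n^{(t)}(J)=\sum_{U\subseteq J}(-1)^{|J|-|U|}\,Z_{\co_n(U)}.
\end{equation}
In particular $\beta_n^{(t)}(J)=\Phi_t(\beta_n^{(1)}(J))$.

\begin{thm}[{\cite[Theorem~4.13]{LS}}]\label{thm:irreps}
Let $\umu=(\mu^1,\ldots,\mu^t)$ be a $t$-tuple of partitions of $n$.
\begin{enumerate}
\item $\beta_n^{(t)}=\sum_{\lambda\vdash n}c_\lambda Z_\lambda$.
\item $\sum_{n\ge0}\beta_n^{(t)}u^n=\bigl(\sum_{k\ge0}(-1)^kZ_ku^k\bigr)^{-1}$. Equivalently, $\beta_n^{(t)}=\Phi_t(e_n)$ for all $n$.
\item The irreducible indexed by $\umu$ occurs in $\tilde H_{n-2}(B_n^{(t)})$ with multiplicity
\[c^t_{\umu}=\sum_{\lambda\vdash n}c_\lambda\prod_{j=1}^tK_{\mu^j,\lambda}.\]
\item If $s_\lambda=\sum_{\nu\vdash n}\mathcal M(s,h)_{\lambda,\nu}h_\nu$, then its multiplicity in the virtual module with characteristic $\Phi_t(s_\lambda)$ is $\sum_{\nu\vdash n}\mathcal M(s,h)_{\lambda,\nu}\prod_{j=1}^tK_{\mu^j,\nu}$.
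\end{enumerate}
\end{thm}

\begin{proof}
Taking $J=[n-1]$ in~\eqref{eqn:master} gives a sum over all compositions of $n$:
\[\beta_n^{(t)}=\sum_{(a_1,\ldots,a_\ell)}(-1)^{n-\ell}Z_{a_1}\cdots Z_{a_\ell}.\]
A partition has $\ell!/\prod_i m_i!$ distinct rearrangements, which proves (1). The same sum is the coefficient of $u^n$ in the geometric series $\sum_{\ell\ge0}\bigl(\sum_{k\ge1}(-1)^{k-1}Z_ku^k\bigr)^\ell$, which proves (2); for the second form, recall that $\sum_n e_nu^n=(\sum_k(-1)^kh_ku^k)^{-1}$. By~\eqref{eqn:young}, the coefficient of $\prod_js_{\mu^j}(X^j)$ in $Z_\nu=\Phi_t(h_\nu)$ is $\prod_jK_{\mu^j,\nu}$. Items (3) and (4) follow by linearity.
\end{proof}

Now restrict to the diagonal subgroup $\sym_n\subseteq\sym_n^{\times t}$. The internal product $*$ corresponds under $\ch$ to the pointwise product of characters. The Kronecker coefficient $g^\lambda_{\umu}$ is the multiplicity of $\chi^\lambda$ in the pointwise product $\chi^{\mu^1}\cdots\chi^{\mu^t}$.

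\begin{thm}[{\cite[Theorem~4.20]{LS}}]\label{thm:diag}
Under the diagonal action on $\tilde H_{n-2}(B_n^{(t)})$, a permutation $\sigma\in\sym_n$ has trace
\[\sum_{\lambda\vdash n}c_\lambda\,\eta^\lambda(\sigma)^t=\sum_{\umu}c^t_{\umu}\prod_{j=1}^t\chi^{\mu^j}(\sigma).\]
The Frobenius characteristic of this action is $\sum_{\lambda\vdash n} c_\lambda\,(h_\lambda)^{*t}=\sum_{\umu}c^t_{\umu}\,s_{\mu^1}*\cdots*s_{\mu^t}$, and $\chi^\lambda$ occurs with multiplicity $\sum_{\umu}c^t_{\umu}\,g^\lambda_{\umu}$.
\end{thm}

\begin{proof}
By Items (1) and (3) of Theorem~\ref{thm:irreps}, the character of $\sym_n^{\times t}$ on the homology is
\[\sum_{\lambda\vdash n} c_\lambda\,(\eta^\lambda)^{\boxtimes t}=\sum_{\umu}c^t_{\umu}\,\chi^{\mu^1}\boxtimes\cdots\boxtimes\chi^{\mu^t}.\]
Evaluating at $(\sigma,\ldots,\sigma)$ gives the trace. The other statements restate it in terms of $*$ and $g^\lambda_{\umu}$.
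\end{proof}

\section{Rank-selection and stable principal specialisation}\label{sec:ps}

The two remaining theorems also come straight from~\eqref{eqn:master}, independently of each other.

\begin{thm}[{\cite[Theorem~5.5]{LS}}]\label{thm:rec}
Let $J\subseteq[n-1]$ be nonempty, let $r=\max J$, and let $J'=J\setminus\{r\}$. Then
\[\beta_n^{(t)}(J)+\beta_n^{(t)}(J')=\beta_r^{(t)}(J')\prod_{j=1}^th_{n-r}(X^j).\]
\end{thm}

\begin{proof}
In~\eqref{eqn:master}, the terms with $r\notin U$ add up to $-\beta_n^{(t)}(J')$. The others have $U=U'\cup\{r\}$ with $U'\subseteq J'$, so that $Z_{\co_n(U)}=Z_{\co_r(U')}Z_{n-r}$. They add up to $\beta_r^{(t)}(J')Z_{n-r}$.
\end{proof}

The \emph{stable principal specialisation} $\ps$ is the ring homomorphism that substitutes $1,q,q^2,\ldots$ for each set of variables $X^j$. Writing $(q)_k=\prod_{i=1}^k(1-q^i)$, one has $\ps h_k=1/(q)_k$ \cite[Proposition~7.8.3]{ec2}. Thus $\ps$ takes values in rational functions of $q$, which may be evaluated at any prime power.

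Let $\tilde\beta_{B_{n,q}^{(t)}}(J)=\dim\tilde H_{|J|-1}(B_{n,q}^{(t)}(J))$. By Theorem~\ref{thm:key}, this Betti number is also Stanley's rank-selected invariant, which is defined as the same alternating sum of numbers of $U$-chains.

\begin{thm}[{\cite[Theorem~6.2]{LS}}]\label{thm:ps}
For every $J\subseteq[n-1]$ and every prime power $q$,
\[\ps\beta_n^{(t)}(J)=\frac{\tilde\beta_{B_{n,q}^{(t)}}(J)}{\prod_{i=1}^n(1-q^i)^t}.\]
\end{thm}

\begin{proof}
An $m$-dimensional space over $\bF_q$ has $(q)_m/\bigl((q)_k(q)_{m-k}\bigr)$ subspaces of dimension $k$ \cite[Proposition~1.7.2]{ec1}. Let $\co_n(U)=(a_1,\ldots,a_\ell)$. Choosing a $U$-chain of $L=B_{n,q}$ from the top down, we find
\[\dim M_U^{\boxtimes t}=\left(\frac{(q)_n}{(q)_{a_1}\cdots(q)_{a_\ell}}\right)^{t}=(q)_n^t\,\ps Z_{\co_n(U)}.\]
Multiply by $(-1)^{|J|-|U|}$ and sum over $U\subseteq J$. The left side becomes $\tilde\beta_{B_{n,q}^{(t)}}(J)$ by~\eqref{eqn:key}, and the right side becomes $(q)_n^t\,\ps\beta_n^{(t)}(J)$ by~\eqref{eqn:master}.
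\end{proof}

\section{Further consequences}\label{sec:further}

The signs in~\eqref{eqn:key} are easily removed. For $D\subseteq[n-1]$, let $R_D$ be the $G$-module $\tilde H_{|D|-1}(L(D))$.

\begin{cor}\label{cor:product}
There is an isomorphism of $G^{\times t}$-modules
\[\tilde H_{|J|-1}(L^{(t)}(J))\cong\bigoplus_{D_1\cup\cdots\cup D_t=J}R_{D_1}\boxtimes\cdots\boxtimes R_{D_t}.\]
\end{cor}

\begin{proof}
Inverting~\eqref{eqn:key} for $t=1$ gives $M_U=\sum_{D\subseteq U}R_D$. Substitute this into~\eqref{eqn:key} for general $t$. The coefficient of $R_{D_1}\boxtimes\cdots\boxtimes R_{D_t}$ is the sum of $(-1)^{|J|-|U|}$ over $D_1\cup\cdots\cup D_t\subseteq U\subseteq J$. This is $1$ if the union is $J$, and $0$ otherwise.
\end{proof}

For $L=B_n$, the multiplicity of $\chi^\mu$ in $R_D$ is the number of standard Young tableaux of shape $\mu$ with descent set $D$ \cite{So,St82}. So the multiplicity of $\umu$ in $\tilde H_{|J|-1}(B_n^{(t)}(J))$ counts the $t$-tuples of standard tableaux of shapes $\mu^1,\ldots,\mu^t$ whose descent sets have union $J$. The corresponding Schur expansion, in conjugate form, is due to Angarone, Kim, Oh and Soskin; see \cite[Theorem~1.4]{AKOS} for $t=2$, and \cite[Section~3]{AKOS} for more factors. For $L=B_{n,q}$, the corollary reduces the study of the $GL_n(q)^{\times t}$-action, proposed in \cite[Section~7]{LS}, to the case $t=1$ treated in \cite{St82}.

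We end by confirming Conjectures 4.24, 4.25 and 4.26 of \cite{LS}.

\begin{cor}
Let $H^{(t)}$ denote $\tilde H_{n-2}(B_n^{(t)})$ with the diagonal action of $\sym_n$.
\begin{enumerate}
\item When $\ch H^{(t)}$ is expanded in the basis $\{e_\lambda\}$, the coefficient of $e_n$ is $1$.
\item $H^{(t)}$ is isomorphic to a submodule of $H^{(t+1)}$.
\item Every irreducible $\sym_n$-module occurs in $H^{(2)}$.
\end{enumerate}
\end{cor}

\begin{proof}
An $n$-cycle lies in no conjugate of a proper Young subgroup. By Theorem~\ref{thm:diag}, its trace on $H^{(t)}$ is thus $c_{(n)}=(-1)^{n-1}$. On the module with characteristic $e_\lambda$ its trace is $(-1)^{n-1}$ if $\lambda=(n)$, and $0$ otherwise. This proves (1).

For (2), apply Corollary~\ref{cor:product} to $H^{(t+1)}$ and keep the summands with $D_{t+1}=\emptyset$, noting that $R_\emptyset$ is the trivial module. For (3), keep the summands of $H^{(2)}$ with $D_1=[n-1]$. Their sum is $R_{[n-1]}\otimes M_{[n-1]}$. This is the sign module tensored with the regular module, which is again the regular module.
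\end{proof}

\end{document}
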